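# On-line learning with restricted training sets and discontinuous rules: an exact macroscopic theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study on-line learning in a perceptron with $N$ inputs, trained on a fixed set of $\alpha N$ random binary examples. Heimel and Coolen formally reduced this problem to an effective single pattern process. The reduction has since been proved for smooth learning rules, which excludes the perceptron rule. We prove it on every finite time interval for all bounded piecewise Lipschitz rules, without smoothing or thermal noise, and show that the macroscopic equations have a unique solution. The stability of trajectories that underlies the smooth theory fails here: two students using the perceptron rule separate at a speed independent of their initial distance. We replace stability by a counting argument. Finally, we show that the closure of the stationary state in four scalar order parameters, whose exactness Heimel and Coolen left open, is not exact.

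## 1. Introduction

When the number of training examples is proportional to the number of weights, a student meets the same examples repeatedly and its local fields cease to be Gaussian. Early work solved linear [2] and Hebbian [3] learning and treated other rules by dynamical replica theory [4]. Heimel and Coolen [1] then used a generating functional to obtain closed equations for arbitrary rules. In these equations one pattern feels a coloured Gaussian field and a retarded self-interaction triggered at Poisson times. Their derivation is a formal saddle-point calculation.

Rigorous results followed for gradient flow [5], extensive batches [6], least squares [7] and diffusion approximations [8]. The closest work is that of Fan and Wang [9], who prove the Poisson-driven limit. They allow several hidden units, mini-batches and general input distributions, but require a rule with bounded continuous first and second derivatives. Of the five rules listed in [1], only the linear one qualifies. Discontinuous functions have been handled for a fixed number of parallel iterations [10, 11]. On-line learning makes order $N$ sequential updates, and the difficulty this causes is discussed for spin systems in [12].

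A jump in the rule is a real obstacle. Two students at distance $\delta$ disagree on a fraction of order $\delta$ of the examples. With the perceptron rule, $\delta^2$ therefore grows at a rate of order $\delta$, and Gronwall's inequality cannot keep the student close to a smoothed or time-discretized copy.

We instead follow the student with a discretized algorithm that is told, on rare occasions, which branch of the rule to use. There are so few possible lists of such corrections that the disorder average can be controlled for all of them at once. Several ingredients are borrowed: Poisson embedding with frozen fields [9], Gaussian conditioning [13, 14], entropy bounds for disordered dynamics [15, 16], replacement of the disorder at exponential scale [17], and the definition of a response by Gaussian regression [10].

Section 2 fixes the notation and section 3 takes the limit $N\to\infty$. The main result is Theorem 1 in section 4, whose statement can be read directly after section 2. Section 5 treats the stationary state.

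## 2. Definitions

The $p=\alpha N$ patterns $\xi^\mu\in\{-1,1\}^N$ are independent and uniform. At step $m$ an index $\mu(m)$ is drawn uniformly, with replacement, and

$$\sigma(m+1)=\Big(1-\frac\gamma N\Big)\sigma(m)+\frac{\eta}{\sqrt N}\,\xi^{\mu(m)}F(X(m)),\qquad X(m)=\frac{(\sigma(m)\cdot\xi^{\mu(m)},\ \tau\cdot\xi^{\mu(m)})}{\sqrt N}.\tag{1}$$

Here $\tau$ is the teacher, $\eta>0$ the learning rate and $\gamma\ge0$ the weight decay. On $\mathbb R^N$ and $\mathbb R^p$, $\langle\cdot,\cdot\rangle$ is the scalar product divided by the dimension, and $\|\cdot\|$ is its norm. The matrix $A$ has entries $\xi^\mu_i/\sqrt N$, so $\langle A^Ta,w\rangle=\alpha\langle a,Aw\rangle$. We make two assumptions.

**(A)** The vectors $\tau$ and $\sigma(0)$ are deterministic, with largest components $o(\sqrt N)$. Moreover $\|\tau\|\to1$, $\langle\sigma(0),\tau\rangle\to R_0$ and $\|\sigma(0)\|^2\to Q_0>R_0^2$.

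**(B)** $F(x,y)=F_{j(x,y)}(x,y)$, with finitely many bounded Lipschitz *branches* $F_j$ on $\mathbb R^2$. The measurable index $j$ is locally constant outside a closed set $Z$ of zero area. The rule does not vanish almost everywhere.

The perceptron rule $F=\mathrm{sgn}(y)\theta(-xy)$, its versions with a margin, and the Hebb rule satisfy (B). No gradient structure is assumed.

Give each pattern an independent Poisson clock $k^\mu_t$ of rate $1/\alpha$, and present the pattern when its clock rings. This reproduces (1), with $m(t)=Nt+o(N)$ steps up to time $t$. We remove the decay by setting $\sigma_t=(1-\gamma/N)^{-m(t)}\sigma(m(t))$. Then

$$\sigma_t=\sigma_0+A^Tu_t,\qquad x_t=A\sigma_t,\qquad y=A\tau,\qquad du^\mu_t=\varphi^\mu_t\,dk^\mu_t .\tag{2}$$

The predictable jump size $\varphi_t^\mu$ is $f_t(x^\mu_{t-},y^\mu)$, where

$$f_t(x,y)=\eta e^{\gamma t}F(e^{-\gamma t}x,y),$$

except that at finite $N$ the exponentials are replaced by powers of $1-\gamma/N$ that converge to them uniformly.

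Fix a horizon $T$. Let $\mathcal E=\mathbb R^2\oplus L^2[0,T]$, with elements $\kappa=(a,b,\psi)$ and norm $|\kappa|$. Let $\mathcal E_t$ be the subspace where $\psi$ vanishes after $t$. A *response* is a bounded measurable family $\Gamma_t\in\mathcal E_t$. We write $\Gamma(t,\cdot)$ for its $L^2$ component and define

$$\dot G=\Gamma+\Gamma*\Gamma+\cdots,\qquad G(t,s)=1+\int_s^t\dot G(t',s)\,dt',\tag{3}$$

where $*$ is composition of kernels. By Cauchy–Schwarz, the $(n+1)$th term has norm at most $C^{n+1}/\sqrt{n!}$ in $L^2(ds)$, uniformly in $t$, so the series converges. For the same reason, the Hilbert–Schmidt operator $\boldsymbol\Gamma\kappa=\int\psi(t)\Gamma_t\,dt$ has a bounded resolvent $(1-\boldsymbol\Gamma)^{-1}$, which preserves each $\mathcal E_t$.

The constants $c,C>0$ may depend on $T$ and the model, but not on $N$ or on discretization parameters.

## 3. The thermodynamic limit

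In expectation estimates we restrict to $\|A\|_{\rm op}\le C$ and stop after $2NT$ steps. This changes nothing before time $T$, with probability tending to one.

It is convenient to work with a single sequence of realizations. Suppose we are given events of probability at least $\delta>0$, for infinitely many $N$. A diagonal argument selects one realization from each so that:

- countably many prescribed statements, each true with probability tending to one, each hold for large $N$;
- prescribed variables $Y_{N,n}\ge0$ with $\limsup_N\mathbb EY_{N,n}\le4^{-n}$ satisfy $Y_{N,n}\le2^{1-n}/\delta$ for each $n\ge1$ and large $N$.

Indeed, by Markov's inequality the limiting probabilities of the excluded events sum to at most $\delta/2$.

We take $N\to\infty$ along a free ultrafilter, so that all bounded numerical sequences and all tight sequences of laws converge. "Large $N$" is understood in this sense. Bounded sequences of vectors, modulo those of vanishing norm, form Hilbert spaces $\mathcal H$ (weights) and $\mathcal H'$ (patterns). Counting rings in dyadic intervals gives, in these spaces,

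$$\|u_t-u_s\|^2+\|\sigma_t-\sigma_s\|^2+\|x_t-x_s\|^2\le C|t-s|.\tag{4}$$

Let $\mathcal L\subset\mathcal H$ be the closed span of all sequences of normalized coordinate vectors. A vector is orthogonal to $\mathcal L$ exactly when its largest component is $o(\sqrt N)$.

### 3.1 Noise generated by the sampling

For step functions $\psi$, put $S\kappa=a\tau+b\sigma_0+\int\psi\,d\sigma\in\mathcal H$.

**Lemma 1.** *For large $N$, $\|\varphi_t\|^2\ge c$ on $[0,T]$. The map $S$ extends to $\mathcal E$, and*

$$c|\kappa|\le\mathrm{dist}(S\kappa,\mathcal L)\le\|S\kappa\|\le C|\kappa|.\tag{5}$$

*Proof.* Consider the martingale $B_t=A^T(u_t-\alpha^{-1}\int_0^t\varphi)$, and let $V(s,t)=\lim\int_s^t\|\varphi\|^2$. The stochastic integral of a predictable vector of bounded mean square norm against $B$ has variance $O(1/N)$. A jump of $B$ has squared norm $(\varphi^\mu)^2/N$. Each component of $B$ has a bounded fourth moment, so the largest is $o(\sqrt N)$. Hence, first for dyadic $s<t$ and then by continuity,

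$$\begin{gathered}B_t-B_s\perp\mathcal L,\ \tau,\ \sigma_r,\ B_r\quad(r\le s),\qquad\|B_t-B_s\|^2=V(s,t),\\ \|\sigma_t-\sigma_s-(B_t-B_s)\|\le C\sqrt{(t-s)V(s,t)}.\end{gathered}\tag{6}$$

Let $\ell(t)=\mathrm{dist}(\sigma_t,\mathbb R\tau+\mathcal L)$. We claim that $\|\varphi_t\|^2\ge c(\ell_0)>0$ on any interval where $\ell\ge\ell_0>0$.

By (B) there is a disc $O$ such that $|F|\ge c$ on the concentric disc of twice the radius. Given the clocks, the patterns not yet presented at time $t$ are independent of each other and of $\sigma_t$. They form a fraction $e^{-t/\alpha}$ of the training set. For such a pattern, separate the boundedly many coordinates with $|\sigma_{t,i}|>\beta\sqrt N$. These contribute $o(1)$ to $y$ and a variable of bounded variance to $x$. The other coordinates contribute an independent pair whose covariance is bounded above, and bounded below in terms of $\ell_0$.

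For small $\beta$, the Berry–Esseen theorem thus gives $(e^{-\gamma t}x,y)\in O$ with probability at least $c(\ell_0)$. The law of large numbers proves the claim on a finite time grid. Inequality (4) and the doubled disc extend it to intermediate times.

Testing $\sigma_t$ against $B_t-B_s$ gives

$$\ell(t)\ge(1-C\sqrt{t-s})\,V(s,t)^{1/2}.$$

Choose $t_0$ so small that $C\sqrt{2t_0}\le\frac12$ and $\ell\ge\frac12(Q_0-R_0^2)^{1/2}$ on $[0,t_0]$. A lower bound for $\ell$ on $[s-t_0,s]$ gives one for $V(s-t_0,s)$, and hence one for $\ell$ on $[s,s+t_0]$. Finitely many steps prove the first assertion.

The upper bound in (5) follows from (6). For the lower bound, let $S_s$ be the component of $S(a,b,\psi1_{[0,s]})$ orthogonal to $\mathcal L$, and let $I=\int_s^t\psi^2$. By (6),

$$\|S_t\|\ge(\|S_s\|^2+cI)^{1/2}-C\sqrt{(t-s)I}\ge c'(\|S_s\|+\sqrt I)$$

when $t-s$ is below a fixed constant. Iterate, starting from $\|S_0\|^2\ge c(a^2+b^2)$. ∎

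The same noise keeps the fields away from the discontinuities. Let $\mathbf F(m)\in\mathbb R^p$ list the values of $F$ on all patterns at step $m$.

**Lemma 2.**

$$\lim_{r\to0}\limsup_{N\to\infty}\ \mathbb E\,\frac1N\sum_{m<2NT}\|\mathbf F(m)\|^2\,1\{\mathrm{dist}(X(m),Z)\le r\}=0 .$$

*Proof.* We use the unscaled fields of (1). They have bounded mean square, so we may replace $Z$ by its intersection with a large closed disc.

Take a continuous $\chi:\mathbb R^2\to[0,1]$ equal to one within distance $2r$ of $Z$ and to zero beyond $3r$. Choose $\Psi$ with $\partial_x^2\Psi=\chi$ and $0\le\partial_x\Psi\le W(y)=\int\chi(x,y)\,dx$. The $y^\mu$ are asymptotically Gaussian and $Z$ has zero area, so $\lim_N\mathbb E\|W(y)\|^2\to0$ as $r\to0$. Taylor's formula gives

$$\Psi(x+\delta,y)-\Psi(x,y)-\delta\,\partial_x\Psi(x,y)\ge\tfrac12\min(\delta^2,r^2)\,1\{\mathrm{dist}((x,y),Z)\le r\}.$$

Apply this to the change $\delta^\mu$ of each field at each step. Sum over steps, average over $\mu$, and take the expectation given $A$. The left side is at most $C\|W(y)\|$: the first two terms telescope, and the conditional mean of $\delta$ has norm at most $C(1+\|x\|)/N$.

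For the right side, put $o_{\mu\nu}=\xi^\mu\cdot\xi^\nu/\sqrt N$. If $\nu$ is presented, then $\delta^\mu=\eta o_{\mu\nu}F^\nu/\sqrt N-\gamma x^\mu/N$. For large $N$,

$$\min((\delta^\mu)^2,r^2)\ge\frac cN(F^\nu)^2\min(o_{\mu\nu}^2,1)-(\gamma x^\mu/N)^2 .$$

The last term contributes $O(1/N)$ in total. Let $c_0=\mathbb E\min(\zeta^2,1)$ for a standard Gaussian $\zeta$. The matrix with entries $(\min(o_{\mu\nu}^2,1)-c_0)/p$ tends to zero in operator norm. Indeed, the expected trace of its fourth power tends to zero, because $o_{12},o_{23},o_{34},o_{41}$ converge to independent Gaussians. We may therefore replace $\min(o_{\mu\nu}^2,1)$ by $c_0$ in the average over $\mu$ and $\nu$. Since the presented pattern is uniform, what remains is a constant times the expectation in the lemma. ∎

### 3.2 A block algorithm with few corrections

Divide $[0,T]$ into $L$ blocks of length $\Delta$, with $L$ a power of two. A *list* prescribes a branch of $F$ at some of the steps. Given a list, set $\hat u_0=0$, $\hat\sigma_0=\sigma_0$ and

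$$\hat y=A\tau+\Delta\omega,\qquad\hat x_l=A\hat\sigma_l+\Delta\omega_l,\qquad\hat\sigma_{l+1}=\sigma_0+A^T\hat u_{l+1}+\Delta\omega'_{l+1}.\tag{7}$$

The $\omega$'s are independent standard Gaussian vectors. Each ring of clock $\mu$ in $(l\Delta,(l+1)\Delta]$ contributes to $\hat u^\mu_{l+1}-\hat u^\mu_l$ the amount

$$\eta e^{\gamma l\Delta}F_j(\hat X),\qquad\hat X=(e^{-\gamma l\Delta}\hat x_l^\mu,\hat y^\mu).$$

Here $j=j(\hat X)$ unless the list prescribes otherwise.

We make one exception, which keeps the $\hat u_l$ linearly independent. Reserve disjoint sets $M_0,\dots,M_{L-1}$ of $\lceil\Delta^2p\rceil$ patterns each. On their union, which is a fraction $O(\Delta)$ of all patterns, put $\hat u_{l+1}-\hat u_l=1_{M_l}$.

The *shadow* is the run that always uses the same branch as the true student. Its list contains only the steps where this branch differs from $j(\hat X)$. The two processes then evaluate the same Lipschitz function at every step, and their jump sizes are predictable. Doob's inequality gives, for $E_l=\mathbb E\max_{l'\le l}\|\hat u_{l'}-u_{l'\Delta}\|^2$,

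$$E_l\le C\Delta\sum_{l'<l}E_{l'}+C\Delta+o(1).$$

The term $C\Delta$ accounts for motion within a block, the added noise and the reserved patterns. Thus $E_L\le C\Delta+o(1)$. The same bound follows for the step average of $\mathbb E|X-\hat X|^2$, and also with $\hat X$ replaced by the true fields at the start of the block.

A correction is needed only if $\mathrm{dist}(X,Z)\le r$ or $|X-\hat X|>r$. Choose $r_n\to0$ by Lemma 2, and then $\Delta_n\ll r_n^2$. We do this so that the expectation in Lemma 2, the mean square errors above, and the expected fraction of steps with $|X-\hat X|>r_n$ sum to at most $4^{-n}$ in the limit. Lemma 1 removes the weight $\|\mathbf F(m)\|^2$.

Along the selected realizations, the $n$th shadow therefore approximates $u,\sigma,x,y$ in norm as $n\to\infty$, uniformly in time. For large $n$ its list has at most $N/n^2$ entries. The number of such lists is at most $e^{\varepsilon N}$, where $\varepsilon=1/n$.

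### 3.3 Disorder average

Fix $n$, a list, and a set $I$ of boundedly many coordinates. Consider first the model in which the columns of $\xi$ outside $I$ are standard Gaussian.

Orthonormalize the coordinate vectors of $I$, followed by $\tau,\hat\sigma_0,\hat\sigma_1,\dots$, to get vectors $e$. Orthonormalize $\hat u_1,\hat u_2,\dots$ to get vectors $e'$. Order all these vectors as they are used in (7), with the coordinate vectors first.

Given the clocks, the noise and the earlier products, the restriction of $A$ to the orthogonal complements of the earlier vectors is a fresh Gaussian matrix [13, 14]. So the part of $Ae$ orthogonal to the earlier $e'$ is a projected standard Gaussian vector. Complete it with independent Gaussians to a standard vector $\zeta_e$. Define $\zeta_{e'}$ in the same way from $A^Te'/\sqrt\alpha$. For a coordinate vector, let $\zeta_e=Ae$ be the binary column. The $\zeta$'s are independent of each other, of the clocks and of the noise. Put

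$$J=\sum_e\zeta_e\langle e,\cdot\rangle,\qquad J'=\sum_{e'}\zeta_{e'}\langle e',\cdot\rangle .$$

The construction and the identity $\langle A^Te',e\rangle=\alpha\langle e',Ae\rangle$ give

$$\begin{aligned}Ae&=\zeta_e+\sum_{e'<e}e'\big(\alpha^{-1/2}\langle\zeta_{e'},e\rangle-\langle e',\zeta_e\rangle\big),\\ A^Te'&=\sqrt\alpha\,\zeta_{e'}+\sum_{e<e'}e\big(\alpha\langle\zeta_e,e'\rangle-\sqrt\alpha\langle e,\zeta_{e'}\rangle\big).\end{aligned}\tag{8}$$

For large $N$, the following hold outside an event of probability $e^{-3\varepsilon N}$.

**(a)** The noise vectors have norm at most 2, and these operators have norm at most $C\sqrt\varepsilon$:

- $A-J-\alpha^{-1/2}J'^*$ and $J^*J-1$, on the span of the $e$;
- $A^T-\sqrt\alpha J'-\alpha J^*$ and $J'^*J'-1$, on the span of the $e'$;
- $J'^*$, on the span of $\tau$, $\sigma_0$ and the coordinate vectors of $I$.

**(b)** Let $P$ be the product law of one row, consisting of the $\zeta_e^\mu$, the noise components and the clock of pattern $\mu$. The empirical law of the rows is within weak distance $o(1)$, as $N\to\infty$, of the compact set $\{P':\mathrm{KL}(P'|P)\le C\varepsilon\}$.

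For (a), the overlaps of each $\zeta$ with earlier vectors are finitely many independent Gaussians of variance $O(1/N)$. Their squares sum to at most $C\varepsilon$ with the required probability. Combine this with (8) and the singular value bound for tall matrices with independent sub-Gaussian rows [19, Theorem 4.6.1]. Statement (b) is the upper bound in Sanov's theorem.

We return to binary patterns through the following inequality.

**Lemma 3.** *Let the columns of a matrix $\mathsf M$ have squared Euclidean lengths $c_i$. For every vector $a$,*

$$\mathbb E_{\rm binary}\,e^{-|\mathsf M\xi-a|^2/2}\le e^{C\sum_ic_i^2}\ \mathbb E_{\rm Gauss}\,e^{-|\mathsf M\xi-a|^2/2}.$$

*Proof.* Replace one variable at a time. We must compare $e^{-c_i/2}\cosh b$ with $(1+c_i)^{-1/2}e^{b^2/(2+2c_i)}$, so it suffices to show

$$\log\cosh b-\frac{b^2}{2+2c_i}\le Cc_i^2\quad\text{for all }b.$$

For $c_i\ge1$, use $\log\cosh b\le|b|$. For $c_i<1$, the left side is negative unless $|b|\le4$. In that range $\log\cosh b\le b^2/2-cb^4$, so the left side is at most $c_ib^2/2-cb^4\le Cc_i^2$. ∎

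Call the clocks, the columns in $I$ and the vectors $\hat y,\hat x_l,\hat\sigma_l$ the *record* of a run. The record and the list determine every vector that is multiplied by $A$ or $A^T$. Given the clocks and the columns in $I$, the density of the record is therefore a constant times an average of the form in Lemma 3, with

$$c_{\mu i}=\frac1{N\Delta^2}\Big(\tau_i^2+\sum_l\hat\sigma_{l,i}^2+\sum_l(\hat u_l^\mu)^2\Big),\qquad i\notin I .$$

Call a record admissible if $\|\hat\sigma_l\|\le C$, $p^{-1}\sum_\mu(k_T^\mu)^4\le C$, and $|\hat\sigma_{l,i}|\le\beta\sqrt N$ outside $I$. For such records $\sum c_{\mu i}^2\le C(\Delta)\beta^2N+o(N)$. Choose $\beta=\beta_n\le1/n$ so that their binary density is at most $e^{\varepsilon N}$ times their Gaussian density.

The admissible records that arise from no configuration satisfying (a) and (b) then have binary probability at most $e^{-2\varepsilon N}$. Sum this over the $e^{\varepsilon N}$ lists and the polynomially many sets $I$ of size at most $CL/\beta^2$. The sum tends to zero.

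With probability tending to one, the shadow's record is admissible when $I$ is the set of its large coordinates. Hence **the shadow is reproduced exactly by some matrix and noise vectors that satisfy (8), (a) and (b)**. This holds even though its list depends on the training set.

### 3.4 The weight process

Let $J_n,J'_n$ be the resulting operators between $\mathcal H$ and $\mathcal H'$, and let $\Pi_n$ be the projection on the coordinates in $I$. From now on $N\to\infty$ has been taken, and $o(1)$ refers to $n\to\infty$. By (a),

$$\begin{gathered}\sigma_t=\sigma_0+\sqrt\alpha J'_nu_t+\alpha J_n^*u_t+o(1),\\ x_t=J_n\sigma_t+\alpha^{-1/2}J_n'^*\sigma_t+o(1),\qquad y=J_n\tau+o(1).\end{gathered}\tag{9}$$

**Lemma 4.** *We have $\Pi_n\sigma_t\to0$ and $\sigma_t\perp\mathcal L$. There is a response $\Gamma$ such that, along a subsequence, $\alpha J_n^*u_t\to\int_0^tS\Gamma_s\,ds$ in norm for every $t$.*

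*Proof.* By (8), $\hat y=J\tau+\Delta\omega$ and

$$\hat x_l=J\hat\sigma_l+\Delta\omega_l+\sum_{l'<l}K_{ll'}(\hat u_{l'+1}-\hat u_{l'}).$$

The last sum has bounded norm and equals $K_{ll'}$ on $M_{l'}$. Thus $|K_{ll'}|\le C/\Delta$, and these coefficients have limits as $N\to\infty$.

Solve this recursion row by row, without corrections or reserved patterns. Let $\Phi_t$ be the resulting value of $\hat u_{\lfloor t/\Delta\rfloor}$, viewed as a function of the row. It is bounded by $Ck_t$ and agrees with the shadow outside a fraction $o(1)$ of the patterns.

Let $P'$ be the limiting empirical law in (b). Because of the noise in (7), the recursion avoids $Z$ almost surely under $P$, and hence under $P'\ll P$. Empirical averages of $(Jw)\Phi_t$ therefore converge to their $P'$ averages. For unit $w$, Hölder's and Pinsker's inequalities bound the difference between the $P'$ and $P$ averages by $C\|P'-P\|_{\rm TV}^{1/4}=o(1)$. Consequently

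$$J_n^*u_t=\mathbb E\,Y_n+o(1),\qquad Y_n=\sum_ee\ \mathbb E_P[\zeta_e\Phi_t\mid\text{clock}].$$

Bessel's inequality gives $\|Y_n\|\le Ck_t$. Applied to $\Phi_t-\Phi_s$, it gives

$$\|J_n^*(u_t-u_s)\|\le C|t-s|+o(1).\tag{10}$$

Now fix a clock with rings $t_1<\dots<t_k\le t$. Let $\vartheta$ be the minimum of 1 and the gaps between rings. The function $\Phi_t$ depends on $\zeta$ only through $Jw_0,\dots,Jw_k$. Here $w_0=\tau$, and $w_j=\sigma_{t_j}+o(1)$ is the shadow's weight vector in the block containing $t_j$.

By (5), the Gaussian part of $(Jw_j)_j$ has covariance at least $c\vartheta$ for large $n$. Averaging $\Phi_t$ over this part and the noise gives a smooth function of the binary part, with gradient at most $Ck\vartheta^{-1/2}$. Integrate by parts in the Gaussian $\zeta_e$, and take differences in the binary ones. This gives

$$(1-\Pi_n)Y_n=(1-\Pi_n)\sum_jb_jw_j,\quad|b|\le Ck\vartheta^{-1/2},\qquad\|\Pi_nY_n\|\le Ck\vartheta^{-1/2}\sum_j\|\Pi_nw_j\|.\tag{11}$$

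Let $a(t)=\limsup_n\|\Pi_n\sigma_t\|$. We have $\Pi_n\tau=\Pi_n\sigma_0=0$ and $\Pi_nJ_n'=o(1)$. So (9), (11) and Fatou's lemma, with the dominating function $Ck_t$, yield

$$a(t)\le C\,\mathbb E\Big[k\vartheta^{-1/2}\sum_ja(t_j)\Big]\le C\int_0^ta(s)\,ds .$$

The last step uses $\vartheta^{-1/2}\le1+\sum_{i<j}(t_j-t_i)^{-1/2}$ and the Poisson law of the rings. Hence $a=0$. The shadow's components outside $I$ are at most $\beta_n\sqrt N$, so also $\sigma_t\perp\mathcal L$.

By (11), for each clock $Y_n$ now approaches the fixed finite-dimensional space spanned by $\tau,\sigma_{t_1},\dots,\sigma_{t_k}$. If $\pi_d$ are finite-rank projections increasing to the projection on $S\mathcal E_t$, dominated convergence gives

$$\lim_d\limsup_n\|(1-\pi_d)\mathbb EY_n\|=0.$$

The sequence $J_n^*u_t$ is thus relatively compact, with limit points in $S\mathcal E_t$. By (10), a subsequence of $\alpha J_n^*u_t$ converges for all $t$ to a Lipschitz curve. Its derivative exists almost everywhere and, being a left derivative, lies in $S\mathcal E_t$. By (5) it equals $S\Gamma_t$ with $\Gamma_t$ bounded. ∎

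It follows from (9) and (a) that $\rho_t=\lim\sqrt\alpha J_n'u_t$ exists, and

$$\sigma_t=\sigma_0+\rho_t+\int_0^tS\Gamma_s\,ds,\qquad\rho_t\perp\tau,\sigma_0,\qquad\langle\rho_t,\rho_s\rangle=\alpha\langle u_t,u_s\rangle .\tag{12}$$

By (3), the solution $\sigma_t$ of this Volterra equation is $\int_0^tG(t,s)\,d\rho_s$ plus a combination of $\tau$ and $\sigma_0$. In the limit, the uniformly bounded operators $\alpha^{-1/2}J_n'^*$ send $\rho_s$ to $u_s$ and annihilate $\tau$ and $\sigma_0$. Therefore

$$x_t=h_t+\int_0^tG(t,s)\,du_s,\qquad h_t=\lim_nJ_n\sigma_t .\tag{13}$$

### 3.5 The pattern process

Take the limiting empirical law, over patterns, of the following data: the clock, $y$, the values of $x$ and $u$ at dyadic times, and the argument $X$ and jump of $u$ at each ring. Under this law $u$ is a pure jump process with bounded jumps.

Define $h_t$ on this probability space by (13). Approximating $G(t,\cdot)$ by step functions works both in $\mathcal H'$ and in mean square under this law, so the two definitions agree in distribution. By (b), Pinsker's inequality and $\Pi_n\sigma_t\to0$, the family $(y,h)$ is centred Gaussian and independent of the Poisson clock. Its covariance is the Gram matrix of $(\tau,\sigma)$. By (4), $h$ has a continuous version, and (13) then defines $x$ at all times.

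Section 3.2 compared $X$ with the fields at the start of its block. That estimate shows that $X=(e^{-\gamma t}x_{t-},y)$ at a ring at time $t$. By Lemmas 1 and 2, $X\notin Z$ almost surely. Since $F$ is continuous off $Z$, the jump of $u$ is $f_t(x_{t-},y)$.

Finally, put $H\kappa=ay+bh_0+\int\psi\,dh$. Scalar products with $u_t$ pass to the limit, because $u_t$ has a bounded fourth moment. Hence

$$\int_0^t\langle S\Gamma_s,S\kappa\rangle\,ds=\lim_n\alpha\langle u_t,J_nS\kappa\rangle=\alpha\,\mathbb E[u_tH\kappa]=\int_0^t\mathbb E[f_s(x_s,y)H\kappa]\,ds .\tag{14}$$

The last equality holds because the clock is independent of the whole Gaussian family.

## 4. Effective single pattern process

We collect the equations. The unknowns are a response $\Gamma$ and a centred Gaussian family $(y,h_t)$ with $\mathbb Ey^2=1$, $\mathbb Eyh_0=R_0$ and $\mathbb Eh_0^2=Q_0$. Let $k_t$ be an independent Poisson process of rate $1/\alpha$. Define $G$ by (3), and $H\kappa=ay+bh_0+\int\psi\,dh$. Then

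$$x_t=h_t+\int_0^tG(t,s)\,du_s,\qquad du_t=f_t(x_{t-},y)\,dk_t,\tag{15}$$

$$\mathbb E\big[(f_t(x_t,y)-H\Gamma_t)\,H\kappa\big]=0\quad\text{for all }\kappa\text{ and almost all }t,\tag{16}$$

$$\rho_t=h_t-h_0-\int_0^tH\Gamma_s\,ds\ \text{ is independent of }(y,h_0),\qquad\mathbb E\rho_t\rho_s=\alpha\,\mathbb Eu_tu_s .\tag{17}$$

As part of the definition of a solution we require $c|\kappa|^2\le\mathbb E(H\kappa)^2\le C|\kappa|^2$ for some $c,C>0$. This ensures that (16) defines $\Gamma$. The order parameters of [1] are

$$R(t)=e^{-\gamma t}\,\mathbb Eyh_t,\qquad C(t,s)=e^{-\gamma(t+s)}\,\mathbb Eh_th_s,$$

and their response function is $e^{-\gamma(t-s)}G(t,s)$. For smooth $F$, Gaussian integration by parts identifies $\Gamma(t,s)$ with the mean derivative of $f_t$ with respect to a constant bias switched on at time $s$. Equations (15)–(17) are then the continuous-time equations of [1]. In the present form they contain no derivative of $F$.

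**Theorem 1.** *Assume (A) and (B). For all $\alpha,\eta,T>0$ and $\gamma\ge0$, equations (15)–(17) have exactly one solution in law. For the process (1), the following limits hold in probability as $N\to\infty$.*

1. *$\langle\sigma(\lfloor Nt\rfloor),\tau\rangle\to R(t)$ and $\langle\sigma(\lfloor Nt\rfloor),\sigma(\lfloor Ns\rfloor)\rangle\to C(t,s)$.*
2. *Over the training set, the joint empirical law of the teacher field and the student fields at steps $\lfloor Nt_1\rfloor,\dots,\lfloor Nt_d\rfloor$ converges weakly to the law of $(y,e^{-\gamma t_1}x_{t_1},\dots,e^{-\gamma t_d}x_{t_d})$.*
3. *The training error converges to $\mathbb P(x_ty<0)$, and the generalization error to $\pi^{-1}\arccos\big(R(t)/\sqrt{C(t,t)}\big)$.*

*Proof.* By (5), (12) and section 3.5, every selected sequence of realizations produces a solution. This proves existence. Uniqueness is proved in section 4.1.

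If statement 1 or 2 failed, we could select all the realizations from the events on which it fails by a fixed amount. Their limit would be a second solution. Inequality (4), used on a slightly longer horizon, lets us replace $m(t)$ by $\lfloor Nt\rfloor$.

For statement 3, the pair $(x_t,y)$ has a density, as shown below, so the training error converges. The generalization error follows from the central limit theorem, which applies because $\sigma_t\perp\mathcal L$. ∎

### 4.1 Uniqueness

Abbreviate $f_t(x_{t-},y)$ to $f_t$. Let $v(t)=\mathbb Ef_t^2$. For $s<t$, let $\Lambda(t,s)=\alpha^{-1}\mathbb E[f_tf_s]$, computed with an extra ring inserted at $s$, and extend $\Lambda$ symmetrically. The Poisson moment formula gives

$$\alpha\,\mathbb E\Big(\int\psi\,du\Big)^2=\int v\psi^2+\iint\Lambda(t,s)\psi(t)\psi(s)\,dt\,ds .$$

By (17), the covariance operator $\mathbf C=H^*H$ is

$$\mathbf C=(1-\boldsymbol\Gamma^*)^{-1}\left[\begin{pmatrix}1&R_0\\R_0&Q_0\end{pmatrix}\oplus(v+\Lambda)\right](1-\boldsymbol\Gamma)^{-1},\tag{18}$$

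where $v$ acts by multiplication. Take two solutions, write $\delta$ for differences between them, and define the bounded function

$$E(t)=\delta v(t)^2+\int_0^t\delta\Lambda(t,s)^2\,ds+|\delta\Gamma_t|^2 .$$

The resolvent identity and (18) give the following bound on Hilbert–Schmidt norms, with everything restricted to times up to $t$:

$$\|\delta\dot G\|_{\rm HS}^2+\|\delta\mathbf C-\delta v\|_{\rm HS}^2\le C\int_0^t(1+w(s))E(s)\,ds .\tag{19}$$

Here $w(s)=\int_s^T\dot G(t',s)^2dt'$ for one of the solutions. This integrable weight comes from the product of $\delta v$ with $(1-\boldsymbol\Gamma)^{-1}-1$.

A pattern reads its field only finitely often. Condition on the rings $t_1<\dots<t_k<t$, and put $t_{k+1}=t$. The vectors

$$\kappa_0=(1,0,0),\qquad\kappa_1=\frac{(0,1,1_{[0,t_1]})}{\sqrt{1+t_1}},\qquad\kappa_j=\frac{(0,0,1_{(t_{j-1},t_j]})}{\sqrt{t_j-t_{j-1}}}\quad(2\le j\le k+1)$$

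are orthonormal. So $U=(H\kappa_j)_j$ is Gaussian, with a covariance $\mathsf C$ whose spectrum lies in $[c,C]$.

By (15), the fields $\mathbf x=(y,x_{t_1-},\dots,x_{t_{k+1}-})$ determine $U$ through

$$h_{t_j}=x_{t_j-}-\sum_{i<j}G(t_j,t_i)f_{t_i}.$$

This triangular map from fields to $(y,h_{t_j})$ is a bijection that preserves volume. In particular $\mathbf x$ has a density.

At fixed $\mathbf x$, changing $G$ shifts $U$ by a vector $b$, where $b_j$ depends only on the $U_i$ with $i<j$. By Cauchy–Schwarz,

$$|b|^2\le Ck\sum_{i\le k}\int_{t_i}^t\delta\dot G(s,t_i)^2\,ds .$$

The relative entropy caused by this change is $\frac12\mathbb E\,b^T\mathsf C^{-1}b$. The cross term vanishes because $(\mathsf C^{-1}U)_j$ is independent of all $U_i$ with $i\ne j$. Changing $\mathsf C$ at fixed $G$ causes a relative entropy of at most $C\|\delta\mathsf C\|_{\rm HS}^2$. The Hellinger distance between the two conditional laws of $\mathbf x$ is therefore at most $C\mathsf D$, where

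$$\mathsf D^2=\|\delta\mathsf C\|_{\rm HS}^2+k\sum_{i\le k}\int_{t_i}^t\delta\dot G(s,t_i)^2\,ds .$$

Hellinger distance controls the mean of any function with bounded second moments, whether continuous or not. So the conditional means of $f_t^2$, of $f_tf_{t_i}$ and of the vector $Uf_t$ differ by at most $C\mathsf D$. For $Uf_t$, test against unit vectors and include the shift $b$ when $\mathsf D\le1$. When $\mathsf D>1$, use that both means are bounded.

Gaussian regression turns (16) into

$$\Gamma_t=\mathbb E\sum_j\kappa_j\big(\mathsf C^{-1}\,\mathbb E[Uf_t\mid\text{clock}]\big)_j .\tag{20}$$

Averaging over the clock now gives $E(t)\le C\,\mathbb E[(1+k)\mathsf D^2]$. The factor $k$ comes from integrating over the extra ring in $\Lambda$.

It remains to estimate the contribution of $\delta v$ to $\delta\mathsf C$. Let $\psi_j$ be the $L^2$ component of $\kappa_j$. These functions have disjoint supports, so the contribution is diagonal, with squared norm at most $\int\delta v^2\sum_j\psi_j^2$. We have $\psi_1^2\le1$, and for $j\ge2$

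$$\psi_j(s)^2\le(s-t_{j-1})^{-1/2}(t_j-s)^{-1/2}\quad\text{on }(t_{j-1},t_j).$$

Summing over all possible endpoints and averaging over the Poisson rings yields

$$\mathbb E\Big[(1+k)\sum_j\psi_j(s)^2\Big]\le C(t-s)^{-1/2}.\tag{21}$$

Together with (19), this gives

$$E(t)\le C\int_0^t\big[(t-s)^{-1/2}+w(s)\big]E(s)\,ds .$$

The integral of the kernel over a short interval is uniformly small. Hence $E$ vanishes almost everywhere on successive intervals of a fixed length. Equations (18) and (15) then show that the two solutions coincide. ∎

### 4.2 Instability of individual trajectories

Theorem 1 holds although the weights depend discontinuously on their initial values in the limit $N\to\infty$. A similar effect is known in networks of binary neurons [18].

**Proposition 2.** *Let two students satisfy (A) and use the perceptron rule on the same patterns in the same order. Suppose that $\sigma'_0-\sigma_0$ is asymptotically orthogonal to $\sigma_0$ and has limiting norm $\epsilon\in(0,1]$. There are $c,t_0>0$, independent of $\epsilon$, such that $\mathbb P(\|\sigma'_t-\sigma_t\|\ge ct)\to1$ for each $t\le t_0$.*

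*Proof.* Select realizations as in section 3, and put $\ell(t)^2=\epsilon^2+\lim\int_0^t\|\varphi'-\varphi\|^2$. The argument for (6) applies to the difference of the students. It gives

$$\|\sigma_t'-\sigma_t\|=\ell(t)\big(1+O(\sqrt t)\big),\qquad|\langle\sigma'_t-\sigma_t,\sigma_t\rangle|\le C\sqrt t\,\ell(t).$$

For $t\le t_0$ the angle between the students is thus at least $c\ell(t)$. Both are orthogonal to $\mathcal L$, so they classify a pattern not yet presented differently with limiting probability equal to this angle divided by $\pi$. On such a pattern their values of $F$ differ by one. As in Lemma 1, we obtain $(\ell^2)'\ge c\ell$, and so $\ell(t)\ge\epsilon+ct/2$. ∎

### 4.3 Unbounded rules

The remaining rules of [1] (linear, Adaline and Adatron) are unbounded but Lipschitz in $x$.

**Corollary 3.** *Allow unbounded branches in (B), and suppose that $F$ is Lipschitz in $x$, uniformly in $y$. Then statements 1 and 2 of Theorem 1 hold, with the limits obtained by clipping $F$ at $\pm M$ in (15)–(17) and letting $M\to\infty$.*

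*Proof.* Linear growth of $F$, (6) and Gronwall's inequality bound $\|\varphi_t\|$ uniformly in $M$. The constants in Lemma 1 are then uniform for large $M$. Equations (20) and (21) give $\Gamma(t,s)^2\le C(t-s)^{-1/2}$, so $G$ is uniformly bounded. By (15),

$$|x_t|\le C^{1+k_t}\big(1+|y|+\sup_s|h_s|\big),$$

which has uniformly bounded moments.

For fixed $M$ the empirical second moments of the fields converge. This is because $\|h_t\|^2=\mathbb Eh_t^2$ by (a), and $x_t-h_t$ is a norm limit of vectors with bounded fourth moments. The mean square clipping error thus vanishes as $N\to\infty$ and then $M\to\infty$. Run the clipped and unclipped students with the same clocks. Since $F$ is Lipschitz in $x$, Doob's and Gronwall's inequalities bound their mean square distance by a constant times this error. ∎

## 5. Stationary state

We now take $\gamma>0$ and use unscaled fields. Heimel and Coolen proposed to describe the stationary state by four numbers: $R$, $Q=C(t,t)$, the persistent variance $d$ and the integrated response $g$. Their closure is

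$$x=Ry+z+\tilde z+\frac{\eta g}\alpha\bar F(y,z),\qquad\bar F=\mathbb E_{\tilde z}F(x,y).\tag{22}$$

Here $y,z,\tilde z$ are independent centred Gaussians with variances $1$, $d$ and $q=Q-R^2-d$. With $\bar x=x-\tilde z$, their stationary equations imply

$$\gamma(R^2+d)=\eta\,\mathbb E\bar F\bar x,\qquad\gamma Q=\eta\,\mathbb EFx+\tfrac12\eta^2\,\mathbb EF^2 .\tag{23}$$

They found close agreement with simulations and asked whether the closure is exact. We show that it fails both for the order parameters and for the field distribution.

### 5.1 Order parameters

Take the Adaline rule $F=\mathrm{sgn}(y)-x$, and put $\bar v=\mathbb E\bar F^2$. In (22) we have $F=\bar F-\tilde z$, so (23) predicts

$$q=\frac{\eta^2\bar v}{2\gamma+\eta(2-\eta)} .\tag{24}$$

Linear learning is exactly solvable [2, 7]. We derive the one relation needed for the comparison.

**Proposition 4.** *For $0<\eta<2$, the stationary state of the Adaline rule satisfies, as $N\to\infty$,*

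$$q=\frac{\eta^2\bar v}{2\gamma+\eta(2-\eta)(1+\gamma g/\alpha)},\qquad\bar v>0,\quad g>0 .\tag{25}$$

*Hence (24) is false at every finite $\alpha$.*

*Proof.* For large $N$, each step of (1) contracts distances by the factor $1-\gamma/N$. So the stationary state is unique, and the order of the limits $t\to\infty$ and $N\to\infty$ does not matter.

Put $\mathsf L=\gamma+\eta A^TA/\alpha$. The stationary mean is $\bar\sigma=(\eta/\alpha)\mathsf L^{-1}A^T\mathrm{sgn}(y)$, and the integrated response is $g=\lim N^{-1}\mathrm{tr}\,\mathsf L^{-1}>0$. Also $\bar F=\gamma(\gamma+\eta AA^T/\alpha)^{-1}\mathrm{sgn}(y)$, so $\bar v>0$.

Let $s=\sigma-\bar\sigma$, so that $q=\mathbb E\|s\|^2$, and put $q_x=\mathbb E\|As\|^2$. The mean change of $s$ in one step is $-\mathsf Ls/N$. For $\mathsf M=1$ or $\mathsf L^{-1}$, stationarity of $s^T\mathsf Ms$ gives

$$2\,\mathbb E\langle s,\mathsf{ML}s\rangle=\frac{\eta^2}p\sum_\mu(A\mathsf MA^T)_{\mu\mu}\,\mathbb E(F^\mu)^2+O\Big(\frac{1+q}N\Big).$$

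The choice $\mathsf M=1$ shows that $q$ and $q_x$ are bounded, and in the limit

$$2(\gamma q+\eta q_x)=\eta^2(\bar v+q_x).$$

By the Sherman–Morrison formula and the Hanson–Wright inequality [19], $(A\mathsf L^{-1}A^T)_{\mu\mu}\to g/(1+\eta g/\alpha)$ uniformly in $\mu$. Taking the trace of $\mathsf L\mathsf L^{-1}$ gives $1=\gamma g+\eta g/(1+\eta g/\alpha)$. The choice $\mathsf M=\mathsf L^{-1}$ therefore yields

$$2q\,(\gamma+\eta+\gamma\eta g/\alpha)=\eta^2(\bar v+q_x).$$

The two relations give $q_x=(1+\gamma g/\alpha)q$, and (25) follows. ∎

The closure assumes $q_x=q$: it makes a training field fluctuate only as much as the field of a fresh pattern. The missing term $\gamma g/\alpha$ is at most $1/\alpha$, and is $O(\gamma)$ for $\alpha>1$. This may explain the good numerical agreement reported in [1].

### 5.2 Distribution of local fields

For the perceptron rule we test the closure under the stationarity assumptions on which it was built. We take absence of anomalous response to mean that the response is bounded in modulus by an integrable function $\bar G(t-s)$.

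**Proposition 5.** *For the perceptron rule, suppose that such a bound holds, that $R(t)\to R$ and $C(t,t)\to Q>R^2$, and that the joint law of the fields converges. Then the limit is not of the form (22) with these $R$ and $Q$, for any $d\in[0,Q-R^2]$ and $g>0$.*

*Proof.* Put $D=Q-R^2$ and let $\mathsf T$ be the standard Gaussian upper tail. Consider the event

$$\mathcal A_a=\{0\le y\le1,\ x-Ry\le-a\}.$$

In the exact process, the memory term is at most $\eta\sum_j\bar G(t-t_j)$ in modulus, and this bound is independent of the Gaussian fields. For any $\epsilon>0$ it is below $\epsilon/2$ with a probability bounded away from zero, uniformly in $t$. To see this, exclude rings from a long recent interval and apply Markov's inequality to the earlier ones. The limiting law therefore satisfies, for all $a$,

$$\mathbb P(\mathcal A_a)\ge c_\epsilon\,\mathsf T\big((a+\epsilon)/\sqrt D\big).\tag{26}$$

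In (22), put $b=\eta g/\alpha$ and take $0<y\le1$, so that $0\le\bar F\le1$. Suppose first that $q>0$. For $z\le0$ we have $\bar F\ge c_1=\mathbb P(\tilde z\le-|R|-b)>0$. The case $z>0$ occurs only if $q<D$, and there $\mathcal A_a$ requires $\tilde z\le-a$, which has a strictly lighter Gaussian tail. If instead $q=0$, then $\bar F=1$ on $\mathcal A_a$ for $a>|R|$, and we put $c_1=1$. In all cases the closure gives, for large $a$,

$$\mathbb P(\mathcal A_a)\le2\,\mathsf T\big((a+bc_1)/\sqrt D\big).$$

For $\epsilon<bc_1$ this contradicts (26) as $a\to\infty$. ∎

The closure gives every misclassified pattern its average correction. In the true process, a positive fraction of the patterns have not been presented for a long time and carry almost no correction.

## 6. Conclusion

The single pattern equations of Heimel and Coolen are exact and uniquely solvable for bounded piecewise Lipschitz rules, including the perceptron rule. Together with Corollary 3, this gives the thermodynamic limit for all five rules they list. The random order of presentation supplies the regularity that the rule lacks. It keeps the fields away from the discontinuities and makes their law depend stably on the order parameters.

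The four-parameter closure of the stationary state is an approximation. It gives a wrong relation between the order parameters for the Adaline rule, and under its own stationarity assumptions a wrong field distribution for the perceptron rule.

Theorem 1 concerns finite times, gives no rate in $N$, and excludes the initial state $\sigma(0)=0$. We have not proved that the macroscopic perceptron dynamics becomes stationary, nor determined the error of the closure in its generalization error.

## References

[1] Heimel J A F and Coolen A C C 2001 Supervised learning with restricted training sets: a generating functional analysis, arXiv:cond-mat/0102272

[2] Sollich P and Barber D 1996 Online learning from finite training sets: an analytical case study, *Advances in Neural Information Processing Systems* **9**

[3] Rae H C, Sollich P and Coolen A C C 1998 On-line learning with restricted training sets: an exactly solvable case, arXiv:cond-mat/9811231

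[4] Coolen A C C and Saad D 1999 Dynamics of learning with restricted training sets I: general theory, arXiv:cond-mat/9909402

[5] Celentano M, Cheng C and Montanari A 2021 The high-dimensional asymptotics of first order methods with random data, arXiv:2112.07572

[6] Gerbelot C, Troiani E, Mignacco F, Krzakala F and Zdeborová L 2024 *SIAM J. Math. Data Sci.* **6** 400

[7] Paquette C, Paquette E, Adlam B and Pennington J 2022 Homogenization of SGD in high-dimensions: exact dynamics and generalization properties, arXiv:2205.07069

[8] Nishiyama S and Imaizumi M 2026 High-dimensional limit of stochastic gradient flow via dynamical mean-field theory, arXiv:2602.06320

[9] Fan Z and Wang L 2026 High-dimensional learning dynamics of multi-pass stochastic gradient descent in multi-index models, arXiv:2601.21093

[10] Yang G 2020 Tensor programs III: neural matrix laws, arXiv:2009.10685

[11] Ranasinghe K R R, Takahashi T and de Abreu G T F 2026 On the state evolution of approximate message passing with discontinuous denoisers, arXiv:2610.08256

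[12] Dandi Y, Gamarnik D, Pernice F and Zdeborová L 2025 Sequential dynamics in Ising spin glasses, arXiv:2506.09877

[13] Bolthausen E 2014 *Commun. Math. Phys.* **325** 333

[14] Bayati M and Montanari A 2011 *IEEE Trans. Inf. Theory* **57** 764

[15] Ben Arous G and Guionnet A 1995 *Probab. Theory Relat. Fields* **102** 455

[16] Grunwald M 1996 *Probab. Theory Relat. Fields* **106** 187

[17] Dembo A, Lubetzky E and Zeitouni O 2021 *Ann. Appl. Probab.* **31** 2864

[18] van Vreeswijk C and Sompolinsky H 1998 *Neural Comput.* **10** 1321

[19] Vershynin R 2018 *High-Dimensional Probability* (Cambridge: Cambridge University Press)
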